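# A short proof of the Ito–Nakamura theorem on abelian torus links

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ito and Nakamura constructed three infinite families of four-component torus links in $\mathbb R^4$ with link group $\mathbb Z^4$, and tabulated their double and triple linking numbers. We give a short proof that needs no surface diagrams and no computation of Artin words. One cancellation lemma determines the groups, and the winding numbers of a polynomial and its derivative give the linking numbers. The proof also corrects their double linking formula and several entries of their table.

## 1. The theorem

Let $T\subset\mathbb R^3\times\{0\}$ be a torus of revolution, with meridional angle $s$ and longitudinal angle $t$. Identify its tubular neighbourhood in $\mathbb R^4$ with $T\times\{z\in\mathbb C:|z|\le1\}$, where $\operatorname{Re}z$ is the outward normal direction in $\mathbb R^3$ and $\operatorname{Im}z$ is the fourth direction. A braid $a\in B_m$ with strands $z_1(s),\dots,z_m(s)$ in the open unit disc defines the torus-covering link
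$$\mathcal S_m(a,\Delta^{2N})=\{(s,\,t,\,e^{\mathrm iNt}z_p(s)) : 1\le p\le m\}.$$
Each component $A_j$ of the closed braid sweeps out a torus $F_j$, oriented by $(s,t)$. Let $m_j$ be the number of strands of $A_j$, and put $L_{ij}=\operatorname{lk}(A_i,A_j)$.

Choose Seifert hypersurfaces $M_j$ for the $F_j$. For distinct $i,j,h$, Sanderson's invariants are defined as follows [CKSS, §1].

- $\mathrm{Tlk}_{ijh}\in\mathbb Z$ is the intersection number on $F_j$ of the curves $M_i\cap F_j$ and $M_h\cap F_j$.
- $\mathrm{Dlk}_{ij}\in\pi_4(S^3)=\mathbb Z/2$ is the framed bordism class of $M_i\cap F_j$. This curve is framed by its normal in $F_j$ and by the normal framing of $F_j$ given by $M_j$.

By [CKSS, Remark 4.1], the second definition agrees with the diagrammatic one used in [IN].

Let $U=(\sigma_1\cdots\sigma_{m-2})^{m-1}$ and $V=(\sigma_2\cdots\sigma_{m-1})^{m-1}$ be the full twists on the first and the last $m-1$ strands. For $k,l\ge1$ and $e_1,e_2,e_3\in\{\pm1\}$, put
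$$
\begin{aligned}
X&=\sigma_1^{2e_1}(\sigma_2\cdots\sigma_k)\,\sigma_{k+1}^{2e_2}(\sigma_{k+2}\cdots\sigma_{k+l})\,\sigma_{k+l+1}^{2e_3}, & m&=k+l+2,\\
Y&=U^{e_1}\,(\sigma_{m-1}\cdots\sigma_{k+3})\,\sigma_{k+2}^{2e_2}(\sigma_{k+1}\cdots\sigma_3)\,\sigma_2^{2e_3}, & m&=k+l+2,\\
Z&=U^{e_1}V^{e_2}\,(\sigma_{m-1}\cdots\sigma_4)\,\sigma_3^{2e_3}, & m&=k+3.
\end{aligned}
$$
The products in parentheses have consecutive indices and may be empty. Each closed braid has four components, which occupy consecutive blocks of strands. The block sizes $(m_1,m_2,m_3,m_4)$ are $(1,k,l,1)$ for $X$, $(1,1,k,l)$ for $Y$, and $(1,1,1,k)$ for $Z$.

**Theorem** ([IN, Theorem 6.1], corrected). *For $a=X,Y,Z$, the group of $\mathcal S_m(a,\Delta^2)$ is $\mathbb Z^4$. The double linking numbers $\mathrm{Dlk}_{ij}$, modulo 2, are:*

| $ij$ | 12 | 13 | 14 | 23 | 24 | 34 |
|---|---|---|---|---|---|---|
| $X$ | $k$ | $0$ † | $0$ | $k+l+1$ | $0$ † | $l$ |
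| $Y$ | $1$ | $k$ † | $0$ | $0$ | $0$ | $k+l+1$ † |
| $Z$ | $1$ | $1$ | $0$ | $0$ | $k$ | $0$ † |

*The triples $(\mathrm{Tlk}_{ijh},\mathrm{Tlk}_{jhi},\mathrm{Tlk}_{hij})$ are:*

| $ijh$ | $X$ | $Y$ | $Z$ |
|---|---|---|---|
| 123 | $(le_1-e_2,\ e_2,\ -le_1)$ | $(-e_3,\ e_3,\ 0)$ † | $(-e_2,\ e_2,\ 0)$ |
| 124 | $(e_1,\ 0,\ -e_1)$ | $(e_1,\ 0,\ -e_1)$ | $(e_1-ke_2,\ ke_2,\ -e_1)$ |
| 134 | $(-e_3,\ e_3,\ 0)$ | $(ke_1-e_2,\ e_2,\ -ke_1)$ | $(e_1-ke_2-e_3,\ ke_2+e_3,\ -e_1)$ |
| 234 | $(e_2-ke_3,\ ke_3,\ -e_2)$ | $(ke_1-e_2+le_3,\ e_2,\ -ke_1-le_3)$ | $(e_1-e_3,\ e_3,\ -e_1)$ |

The table in [IN] is false as printed. It differs from ours at the entries marked †, and it lists exceptional values for $Z$ when $k=1$. Section 4 checks the discrepancies independently.

### Previous work and what is new

Nakamura introduced torus-covering links [N1], proved that $\mathcal S_4(\sigma_1^2\sigma_2^2\sigma_3^2,\Delta^2)$ has group $\mathbb Z^4$ [N2], and computed triple linking numbers for pure basis braids [N3]. The theorem above is the main construction of [IN], and I know of no other proof of it.

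The proof in [IN] evaluates the Artin automorphisms of $X$ and $Y$ generator by generator, and omits $Z$. It obtains $\mathrm{Dlk}$ by following two kinds of double point curves through a surface diagram, and $\mathrm{Tlk}$ by a separate homological argument. We make two simplifications.

1. A single lemma cancels the braid word one factor at a time. In all three families, the group is then generated by two commuting meridians and two central elements.
2. One winding number computation gives both linking formulas, for every $a$ and $N$. The resulting formula for $\mathrm{Dlk}$ is new.

From [N2, IN] we keep the use of the central product of the meridians. From [IN] we keep the observations that $U$ acts by conjugation and that $\mathrm{Tlk}$ is a determinant; both are proved below. Describing braids by polynomials is classical, and the mod 2 count in Section 3 is an evaluation of the Pontryagin–Rokhlin quadratic form.

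No result of [IN] is assumed. Beyond elementary topology, the proof uses only the standard facts (A) and (B) stated below.

## 2. The groups

For any group $G$, the braid group acts on the right on tuples $y\in G^m$ by the Hurwitz action:
$$\sigma_r:\ (y_r,y_{r+1})\longmapsto(y_{r+1},\ y_{r+1}^{-1}y_ry_{r+1}).$$
This action preserves the product of the entries. It commutes with entrywise conjugation $y\mapsto y^w=w^{-1}yw$. A full twist on consecutive entries conjugates those entries by their product.

**(A)** [N1, Proposition 3.1] *The group $G$ of $\mathcal S_m(a,\Delta^2)$ is generated by a tuple of meridians $x=(x_1,\dots,x_m)$, subject to $x\cdot a=x=x\cdot\Delta^2$.*

The relation $x\cdot\Delta^2=x$ says that $c=x_1\cdots x_m$ is central. Hence $U$ conjugates the whole tuple by the inverse of its last entry, and $V$ conjugates it by the inverse of its first entry. So the relation $x\cdot a=x$ becomes
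$$x^w\cdot d=x,\qquad
w=\begin{cases}1&\text{for }X,\\ x_m^{-e_1}&\text{for }Y,\\ x_1^{-e_2}x_m^{-e_1}&\text{for }Z.\end{cases}$$
Here $d=X^{-1}$ in the first case, and otherwise $d$ is the word following the full twists. In each case $d$ is a descending product $\sigma_{m-1}^{n_{m-1}}\sigma_{m-2}^{n_{m-2}}\cdots$. Its exponents are $\pm1$ inside a block and $\pm2$ between blocks.

**Lemma.** *Suppose that $x^w\cdot\sigma_r^nb=x$, where $b\in\langle\sigma_1,\dots,\sigma_{r-1}\rangle$ and $w$ commutes with $x_{r+1}$. Then $x^w\cdot b=x$. Moreover, $x_r=x_{r+1}$ if $n=\pm1$, and $x_r$ commutes with $x_{r+1}$ if $n=\pm2$.*

*Proof.* The tuples $x^w$ and $x$ agree in position $r+1$, which $b$ does not touch. So $\sigma_r^n$ preserves that entry of $x^w$. It also preserves the product of entries $r$ and $r+1$. Therefore it fixes $x^w$, which gives the first assertion. Conjugating back, $\sigma_r^{|n|}$ fixes $x$, which gives the second. ∎

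Apply the lemma repeatedly to cancel $d$ from the left. As we pass through block $j$, its entries become equal to a single element $g_j$, so the hypothesis on $w$ needs checking only on entering a block. Once $d$ is exhausted we have $x^w=x$, so $w$ is central. We also have $c=g_1^{m_1}g_2^{m_2}g_3^{m_3}g_4^{m_4}$, so any one generator $g_j$ with $m_j=1$ can be traded for $c$.

**Family $X$.** Since $w=1$, all of $d$ cancels, and $g_j$ commutes with $g_{j+1}$ for $j=1,2,3$. Thus $g_2$ is central in $G=\langle g_1,g_2,g_3,c\rangle$. Also $G=\langle g_3,g_4,\ g_2,c\rangle$.

**Family $Y$.** Since $w$ is a power of $x_m$, we can cancel through block 4 and find that $x_{k+2}$ commutes with $x_m$, hence with $w$. So the rest of $d$ cancels, and $g_2$ commutes with $g_3$. We have $G=\langle g_2,g_3,\ w,c\rangle$.

**Family $Z$.** The word $d$ does not touch the first entry. So $w$ commutes with $x_1$, and hence with $x_m^{-e_1}=x_1^{e_2}w$. Thus all of $d$ cancels, and $g_3$ commutes with $g_4$. We have $G=\langle g_3,g_4,\ w,c\rangle$, since $w$ recovers $g_1$ and then $c$ recovers $g_2$.

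In each final list, the first two generators commute and the last two are central. So $G$ is abelian, and $G=H_1(\mathbb R^4\setminus\mathcal S_m(a,\Delta^2))=\mathbb Z^4$.

## 3. The linking numbers

**(B)** [P] *The class in $\pi_4(S^3)=\mathbb Z/2$ of a framed closed 1-manifold in $\mathbb R^4$ is the number of its components plus the sum, over the components, of the class of the loop (tangent vector, framing) in $\pi_1GL_4(\mathbb R)=\mathbb Z/2$.*

**Proposition.** *For every braid $a$ and every integer $N$, the link $\mathcal S_m(a,\Delta^{2N})$ satisfies*
$$\mathrm{Tlk}_{ijh}=N(m_hL_{ij}-m_iL_{jh}),\qquad \mathrm{Dlk}_{ij}\equiv NL_{ij}(m_i+m_j+1)\pmod2 .$$

*Proof.* The torus $F_i$ is the zero set of
$$f_i(s,t,z)=\prod_{p\in A_i}\bigl(z-e^{\mathrm iNt}z_p(s)\bigr),$$
where $p$ runs over the strands of $A_i$. On $|z|=1$, shrinking the roots to $0$ deforms $\arg f_i$ to $m_i\arg z$. The circle-valued map $\arg z$ extends over the exterior of $T$ in $S^4$, because its level set $z=-1$ bounds a solid torus there. So $\arg f_i$ extends over $S^4\setminus F_i$. We take $M_i$ to be the closure of a generic level set.

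Let $\alpha,\beta$ be the oriented basis of $H_1(F_j)$ in which $s$ goes round $m_j$ times along $\alpha$, and $t$ goes round once along $\beta$. On $F_j$ we have $z=e^{\mathrm iNt}z_q(s)$ with $q\in A_j$, so
$$f_i=e^{\mathrm iNm_it}\prod_{p\in A_i}(z_q-z_p),\qquad
\partial_zf_j=e^{\mathrm iN(m_j-1)t}\prod_{p\in A_j,\ p\ne q}(z_q-z_p).$$
A crossing of strands $p$ and $q$ turns $z_q-z_p$ through $\pm\pi$. The winding numbers along $(\alpha,\beta)$ are therefore
$$f_i:\ (L_{ij},\ Nm_i),\qquad\qquad \partial_zf_j:\ (\varepsilon_j,\ N(m_j-1)),\tag{1}$$
where $\varepsilon_j$ is the signed number of self-crossings of $A_j$. The permutation of $A_j$ is an $m_j$-cycle, so $\varepsilon_j\equiv m_j-1\pmod 2$.

*Triple linking.* The curve $M_i\cap F_j$ is a level set of $\arg f_i|_{F_j}$, so it is Poincaré dual to $(L_{ij},Nm_i)$. Likewise $M_h\cap F_j$ is dual to $(L_{jh},Nm_h)$. Their intersection number is the determinant of these two vectors, as claimed.

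*Double linking.* Write $L=L_{ij}$ and $n=Nm_i$. Deform $\arg f_i|_{F_j}$ to a linear map. This changes $M_i\cap F_j$, by a framed bordism, into $\gcd(L,n)$ parallel straight circles of total class $\pm(n\alpha-L\beta)$. Here $\gcd(0,0)=0$.

The normal framing of $F_j$ is $(\nu,\mathrm i\nu)$ in the $z$-plane, where $\nu$ is a constant multiple of $1/\partial_zf_j$. Modulo the $z$-plane, the tangent and normal in $F_j$ of a straight circle are constant combinations of $\partial_s$ and $\partial_t$. So in (B) we may use the frame $(\partial_s,\partial_t,\nu,\mathrm i\nu)$.

This frame is defined on all of $F_j$, so it gives a homomorphism $\varphi:H_1(F_j)\to\mathbb Z/2$. The coordinate frame $(\partial_s,\partial_t,1,\mathrm i)$ of the torus of revolution makes one full turn whenever $s$ or $t$ goes round once. Adding the turns of $\nu$ from (1), we obtain
$$\varphi(\alpha)=m_j+\varepsilon_j=1,\qquad \varphi(\beta)=1+N(m_j-1).$$
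Since $\gcd(L,n)\equiv L+n+Ln\pmod 2$, fact (B) gives
$$\mathrm{Dlk}_{ij}\equiv(L+n+Ln)+n\varphi(\alpha)+L\varphi(\beta)\equiv NL(m_i+m_j+1).\qquad∎$$

It remains to read $L_{ij}$ off the braid words. A full twist involving $n_i$ strands of $A_i$ and $n_j$ strands of $A_j$ contributes $n_in_j$. A factor $\sigma_r^{2e}$ between the two blocks contributes $e$. This gives:

| | $L_{12}$ | $L_{13}$ | $L_{14}$ | $L_{23}$ | $L_{24}$ | $L_{34}$ |
|---|---|---|---|---|---|---|
| $X$ | $e_1$ | $0$ | $0$ | $e_2$ | $0$ | $e_3$ |
| $Y$ | $e_1$ | $ke_1$ | $(l-1)e_1$ | $ke_1+e_3$ | $(l-1)e_1$ | $k(l-1)e_1+e_2$ |
| $Z$ | $e_1$ | $e_1$ | $(k-1)e_1$ | $e_1+e_2$ | $(k-1)e_1+ke_2$ | $(k-1)e_1+ke_2+e_3$ |

Substituting into the Proposition with $N=1$ gives both tables of the Theorem, and completes its proof. ∎

## 4. The corrections

**Double linking numbers.** Theorem 5.1 of [IN] asserts that $\mathrm{Dlk}_{ij}\equiv N(L_{ij}+m_i+m_j)$. This differs from our formula exactly when $N$ and $m_i+m_j$ are odd and $L_{ij}$ is even. We check one such case directly from the diagrammatic definition in [IN].

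Take $X$ with $k=1$ and $l=2$. The printed value is $\mathrm{Dlk}_{13}=l+1\equiv1$. The sublink $F_1\cup F_3$ is $\mathcal S_3(\sigma_2,\Delta^2)$. Realize it with the strands $0$ and $(2\pm e^{\mathrm is/2})/4$, so that $F_1=T$.

Project to $\mathbb R^3$ by forgetting $\operatorname{Im}z$. The double curve $D$ along which $F_1$ passes over $F_3$ lies on $T$ and is given by
$$t=-\tfrac\pi2-\arg(2+e^{\mathrm is/2}),\qquad 0\le s\le4\pi .$$
Thus $D$ is homologous in $T$ to twice the meridian. Its diagonal push-off $D^+$ is disjoint from $T$. Hence $\operatorname{lk}(D,D^+)$ is even, and $\mathrm{Dlk}_{13}=0$.

**The remaining entries.** Our triple linking formula agrees with [IN, Corollary 5.6], so the other discrepancies are slips of substitution. The printed entry 123 for $Y$ has $e_2$ in place of $e_3$. The printed exceptional values for $Z$ with $k=1$ correspond to $L_{34}=e_3$. But that braid is $(\sigma_1\sigma_2)^{3e_1}(\sigma_2\sigma_3)^{3e_2}\sigma_3^{2e_3}$, which has $L_{34}=e_2+e_3$.

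## References

[CKSS] J. S. Carter, S. Kamada, M. Saito and S. Satoh, *A theorem of Sanderson on link bordisms in dimension 4*, Algebr. Geom. Topol. 1 (2001), 299–310.

[IN] T. Ito and I. Nakamura, *On surface links whose link groups are abelian*, Math. Proc. Cambridge Philos. Soc. 157 (2014), 63–77; erratum (on the genus bound), ibid., 2015. Numbering and quoted values follow the revised version of arXiv:1302.2290.

[N1] I. Nakamura, *Surface links which are coverings over the standard torus*, Algebr. Geom. Topol. 11 (2011); arXiv:0905.0048.

[N2] I. Nakamura, *Surface links with free abelian groups*, J. Math. Soc. Japan 66 (2014); arXiv:0911.4235.

[N3] I. Nakamura, *Triple linking numbers and triple point numbers of certain $T^2$-links*, arXiv:1102.3736.

[P] L. S. Pontryagin, *Smooth manifolds and their applications in homotopy theory*, Amer. Math. Soc. Transl. (2) 11 (1959), 1–114.
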